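# The exact tail condition for stabilization of divisible sandpiles on bounded-degree graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** An i.i.d. divisible sandpile with finite mean $\mu<1$ stabilizes on every bounded-degree graph if and only if $\mathbb P(\sigma>t)=o(t^{-3})$. For maximum degree $d$, the critical tail constant has order $(1-\mu)^3/(d\log d)$. At $\mu=1$, every nonconstant law explodes on every vertex-transitive graph, but some nonconstant law with finite moments of all orders $p<2$ stabilizes on a subgraph of $\mathbb Z^5$. We also prove the endpoint moment conditions. These results answer the open questions of Bou-Rabee, Peres and Sava-Huss.

## 1. Introduction

Graphs $G=(V,E)$ are infinite, connected and simple, with degrees at most $d<\infty$. The masses $\sigma(v)$ are i.i.d. with mean $\mu$. In each round of the divisible sandpile [LP09], every vertex with mass above $1$ shares its excess equally among its neighbours. The *odometer* $u(x)$ is the total mass that $x$ sends to each neighbour. Either $u<\infty$ everywhere (*stabilization*) or $u\equiv\infty$ (*explosion*).

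The odometer is also the value of optimally stopping a random walk in the scenery $(\sigma-1)/\deg$ [BPS, Corollary 3.5]. All results below therefore apply to that problem as well.

### Previous results

On vertex-transitive graphs, Levine, Murugan, Peres and Ugurcan [LMPU] proved stabilization for $\mu<1$ and explosion for $\mu>1$. For nonconstant laws with $\mu=1$, they proved explosion if the variance is finite or the graph is recurrent. Cipriani, Hazra and Ruszel [CHR] treated symmetric laws attracted to stable laws.

On general bounded-degree graphs, the best results are those of Bou-Rabee, Peres and Sava-Huss [BPS, Theorems 1.2 and 1.3, §8].

- **(A)** If $\mu<1$ and $\mathbb E(\sigma^+)^p<\infty$ for some $p>3$, then $\sup_x\mathbb E u(x)^q<\infty$ for $1\le q<(p-1)/2$. For each $p<3$ there are examples with $\mu<1$ and finite $p$-th moment that explode.
- **(B)** If $\mu<1$, $|B(o,r)|\le Cr^{d_f}$, and $\mathbb E(\sigma^+)^p<\infty$ for some $p>d_f$, the sandpile stabilizes almost surely.
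- **(C)** The sandpile explodes almost surely if $\mu>1$. It also does so if $\mu=1$ and the law is nonconstant and either has finite variance or is symmetric.

Bou-Rabee and Panagiotis [BP] later obtained rates of critical explosion on $\mathbb Z^D$, assuming at least finite variance.

The questions in [BPS, §9] concern the endpoints $p=3$, $p=d_f$ and, on $\mathbb Z^D$, $p=1+2/D$. They also ask whether critical explosion holds without finite variance or symmetry.

### New results

**Theorem 1.** Let $-\infty<\mu<1$ and
$$\kappa=(1-\mu)^{-3}\limsup_{t\to\infty}t^3\,\mathbb P(\sigma>t).$$
There are absolute constants $0<c_*<C_*<\infty$ such that the following hold for every $d\ge3$.

- (a) If $\kappa<c_*/(d\log d)$, the sandpile stabilizes almost surely on every graph with degrees at most $d$. Moreover, $\sup_x\mathbb P(u(x)>A)=O(1/A)$.
- (b) If $\kappa>C_*/(d\log d)$, it explodes almost surely on some tree with degrees at most $d$.

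Consequently, **the sandpile stabilizes almost surely on every bounded-degree graph if and only if $\mathbb P(\sigma>t)=o(t^{-3})$.**

In particular, a finite third moment is sufficient but not necessary.

**Theorem 2.** Let $-\infty\le\mu<1$ and $\mathbb E(\sigma^+)^p<\infty$.

- (a) If $p\ge3$, then $\sup_x\mathbb E u(x)^{(p-1)/2}<\infty$.
- (b) If $p\ge1$ and $|B(o,r)|\le C_0r^p$ for some $o$ and all $r\ge1$, the sandpile stabilizes almost surely.
- (c) If $G=\mathbb Z^D$ and $p=1+2/D$, then $\mathbb E u(0)<\infty$.

For finite $\mu$, the moment condition in (c) is necessary [BPS, Lemma 8.2]. For $2<p<3$, the condition in (b) cannot be relaxed to $\mathbb P(\sigma>t)=O(t^{-p})$ [BPS, §8.6].

**Theorem 3.** Consider nonconstant laws with $\mu=1$.

- (a) Every such law explodes almost surely on every vertex-transitive graph.
- (b) If $\mathbb E(\sigma^+)^2<\infty$, the law explodes almost surely on every bounded-degree graph.
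- (c) There is such a law, with $\sigma\ge0$ and $\mathbb E\sigma^p<\infty$ for all $p<2$, that **stabilizes** almost surely on an infinite connected subgraph of $\mathbb Z^5$.

The main new tool is Lemma 4, a maximal inequality for point sources.

## 2. Preliminaries

Write $\xi=\sigma-1$ and $\Delta f(x)=\sum_{y\sim x}(f(y)-f(x))$, and let $\mathbf 1_v$ be the indicator of $v$. Denote by $u[\xi]$ the odometer of a configuration with excess $\xi$.

By the least action principle [LMPU, §2], $u[\xi]$ is the least function $f\ge0$ with $\xi+\Delta f\le0$, and is infinite if there is no such function. Hence $u[\cdot]$ is monotone, subadditive and positively homogeneous. For finite $f\ge0$,
$$u[\xi]\le f+u[\xi+\Delta f].\tag{1}$$
If $u[\xi]$ is finite and $h\ge0$ is finitely supported, summation by parts gives
$$\sum h\,\xi\le\sum(-\Delta h)\,u[\xi].\tag{2}$$

For finite $F\subset V$, let $g_F$ be the Green function of $-\Delta$ with zero values off $F$. By [BPS, Theorem 3.4],
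$$u[\xi](x)=\sup_F\sum_y g_F(x,y)\xi(y),\tag{3}$$
where $F=\varnothing$ is allowed. For i.i.d. masses, stabilization has probability $0$ or $1$ [BPS, Proposition 4.1].

**Finite mass.** Let $\eta\ge0$ be finitely supported with total mass $t$. A vertex that has toppled retains mass at least $1$, and an initially empty vertex topples only after a neighbour has toppled. So the support $S$ of $u[\eta-1]$ has at most $t$ vertices, and each component of $S$ meets $\operatorname{supp}\eta$. In particular, this odometer is finite.

The final configuration $\eta+\Delta u[\eta-1]$ takes values in $[0,1]$, equals $1$ on $S$, and has total mass $t$. Both it and the odometer vanish at distance greater than $t$ from $\operatorname{supp}\eta$.

## 3. A maximal inequality for point sources

Put
$$w_{v,t}=u[t\mathbf 1_v-1],\qquad \rho_{v,t}=t\mathbf 1_v+\Delta w_{v,t}.$$
Let $S$ be the support of $w_{v,t}$. Since effective resistance is at most distance,
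$$w_{v,t}\le t\,g_S(\cdot,v)\le t\,g_S(v,v)\le t\operatorname{dist}(v,S^c)\le t^2.\tag{4}$$

Fix $x\in V$ and $A>0$. By (3), the finite function $t\mapsto w_{v,t}(x)$ is convex, nondecreasing and unbounded, and it vanishes for $t\le1$. So there is a unique $t_v$ with $w_{v,t_v}(x)=A$, and $w_{v,t}(x)>A$ exactly when $t>t_v$.

**Lemma 4.** We have
$$\sum_v t_v^{-3}\le \frac1A,\qquad\text{and}\qquad\sum_v w_{v,t}(x)\le t^3\quad\text{for all }t>0.$$

*Proof.* We first show that, for any positive numbers $(s_v)$,
$$w_{v,s_v}(y)\le s_y^2\ \text{ for all }v,y\quad\Longrightarrow\quad\sum_v s_v^{-3}w_{v,s_v}\le1.\tag{5}$$
The hypothesis gives
$$s_y^{-2}w_{v,s_v}(y)\le\mathbf 1\{w_{v,s_v}(y)>0\}\le s_v\mathbf 1_v(y)+\Delta w_{v,s_v}(y).$$
Thus every finite partial sum $H$ of the series in (5) satisfies
$$s_y^{-2}H(y)\le s_y^{-2}+\Delta H(y).$$
The function $H$ is nonnegative and finitely supported, so it attains its maximum. There $\Delta H\le0$, and hence $H\le1$. This proves (5).

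Taking $s_v\equiv t$ and using (4) proves the second assertion.

For the first, it suffices to check the hypothesis of (5) with $s_v=t_v$ and then evaluate at $x$. Suppose that $w_{v,t_v}(y)>t_y^2$, and choose $t>t_y$ with $t^2\le w_{v,t_v}(y)$. Let $S$ be the support of $w_{y,t}$, and put $h=w_{y,t}-w_{v,t_v}$.

On $S\setminus\{y\}$ we have $\Delta h=1-\Delta w_{v,t_v}\ge0$. Off $S$ we have $h\le0$, and $h(y)\le0$ by (4). The maximum principle gives $h\le0$ everywhere. Thus $w_{y,t}(x)\le A$, contradicting $t>t_y$. ∎

## 4. Stabilization

We spread each large mass separately, as a point source, and then absorb the overlaps.

### 4.1 Absorbing the overlaps

Let $P=I+\Delta/d$, a symmetric stochastic matrix, and let $Q_m=m^{-1}\sum_{j<m}P^j$. Then
$$Q_m\Delta=\frac dm(P^m-I).\tag{6}$$

We use the following Bennett-type bound. Suppose $z_v\in[0,1]$ are independent, $\sum\mathbb Ez_v\le2$, and $\sum\mathbb Ez_v^2\le C/B$ with $B\ge1$. Then
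$$\mathbb P\Big(\sum z_v>2+L\Big)\le e^CB^{-L}.\tag{7}$$
This follows from Markov's inequality and $e^{\lambda z}\le1+\lambda z+e^\lambda z^2$, with $\lambda=\log B$.

**Lemma 5.** Let $\rho_v:V\to[0,1]$, $v\in V$, be independent random functions, and let $R=\sum_v\rho_v$. Suppose that for some $\alpha>0$ and all $x,m$,
$$\mathbb ER(x)\le2,\qquad\sum_v\mathbb E\big[(Q_m\rho_v(x))^2\big]\le Cm^{-\alpha}.$$
If $q\ge1$ and $M=3+(4q+6)/\alpha$, then $\sup_x\mathbb E\,u[R-M](x)^q<\infty$.

*Proof.* Since $\mathbb Ee^{R(x)}\le e^{2(e-1)}$, each moment of $R(x)$ is bounded uniformly in $x$. By (7),
$$\mathbb P(Q_mR(x)>M-1)\le Cm^{-4q-6}.$$

Let $X$ be an independent Markov chain with kernel $P$, and put $S_n=\sum_{j<n}(R(X_j)-M)$. Set $m=\lfloor\sqrt n\rfloor$ and $N=\lfloor n/m\rfloor\le3m$. Write
$$\sum_{j<n}R(X_j)=m\sum_{i<N}Q_mR(X_{im})+\mathcal E_n.$$
The error $\mathcal E_n$ is the sum of fewer than $m$ terms $R(X_j)$ and of the $N$ martingale differences
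$$\sum_{j=im}^{(i+1)m-1}R(X_j)-mQ_mR(X_{im}),$$
where the filtration includes $R$. Each difference has $L^k$ norm at most $C_km$. Burkholder's inequality gives $\|\mathcal E_n\|_k\le C_kn^{3/4}$ for $k\ge2$.

If $S_n>0$, then either $\mathcal E_n>n$ or some $Q_mR(X_{im})$ exceeds $M-1$. Taking $k=8q+10$ gives $\mathbb P(S_n>0)\le Cn^{-(4q+5)/2}$. By Cauchy–Schwarz,
$$\mathbb E(S_n^+)^q\le Cn^q\,n^{-(4q+5)/4}=Cn^{-5/4}.$$
Hence $\mathbb E(\sup_{n\ge0}S_n)^q$ is bounded uniformly in the starting point.

Finally, let $f(x)=\mathbb E[\sup_{n\ge0}S_n\mid R]$ for the chain started at $x$. Then $f\ge0$ and $f\ge R-M+Pf$, so $u[R-M]\le f/d$. Jensen's inequality completes the proof. ∎

### 4.2 Reduction to the large masses

By monotonicity we may assume that $\mu$ is finite. Put $\gamma=1-\mu$. Given $M>0$, set $\varepsilon=\gamma/(2M)$ and write, for $T>0$,
$$\xi=(\xi\wedge T+\gamma/2)+\varepsilon(\eta-M),\qquad\eta=(\xi-T)^+/\varepsilon.$$
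The first summand is bounded above and has negative mean. By (A), each moment of its odometer is bounded uniformly in $x$. By subadditivity, it suffices to prove the required bounds for $u[\eta-M]$.

We choose $M$ first and then take $T$ large. In this way we can ensure that $\mathbb E\eta\le1$. For any $\delta>(2M)^3\kappa$, we can also ensure that
$$\mathbb P(\eta>t)\le\delta t^{-3}\qquad\text{for all }t>0.\tag{8}$$

Write $w_v=w_{v,\eta(v)}$, $\rho_v=\rho_{v,\eta(v)}$, $W=\sum_v w_v$ and $R=\sum_v\rho_v$. If $W$ is finite, then $R=\eta+\Delta W$, and (1) gives
$$u[\eta-M]\le W+u[R-M].\tag{9}$$

### 4.3 Proof of Theorems 1(a) and 2(a)

Assume (8) with $\delta=1/\big(d(1+\log 8d)\big)$. By Lemma 4, for all $x$ and all $s,A>0$,
$$\sum_v\mathbb P\big(w_{v,s\eta(v)}(x)>A\big)=\sum_v\mathbb P(s\eta>t_v)\le\frac{\delta s^3}{A}.\tag{10}$$

**The sum $W$.** If $w_{v,t}(x)>0$, then (3) provides $F\ni x$ with
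$$t\,g_F(x,v)>\sum_yg_F(x,y)\ge g_F(x,x)\ge1/d.$$
The same $F$ shows that $w_{v,2t}(x)>1/d$. So (10) gives $\sum_v\mathbb P(w_v(x)>0)\le8\delta d$, and $W$ is almost surely finite.

For $A\ge1$, integration of these tail bounds gives
$$\sum_v\mathbb E[w_v(x)\wedge A]\le\int_0^A\min(8\delta d,\delta/a)\,da=\delta(1+\log 8dA)\tag{11}$$
and $\sum_v\mathbb E[(w_v(x)\wedge A)^2]\le2\delta A$. If $W(x)>A$, then $\sum_v(w_v(x)\wedge A)\ge A$. Chebyshev's inequality therefore gives $\mathbb P(W(x)>A)=O(1/A)$, uniformly in $x$.

**The mean overlap.** For $v\ne x$ we have $\rho_v(x)\le\sum_{y\sim x}(w_v(y)\wedge1)$. By (11),
$$\mathbb ER(x)\le1+d\delta(1+\log8d)=2.$$

**The second moment.** For $s\ge1$, put $f=w_{v,st}-sw_{v,t}$. Since $sw_{v,t}=u[st\mathbf 1_v-s]$, monotonicity gives $f\ge0$. Also $s\rho_{v,t}=\rho_{v,st}-\Delta f$. By (6),
$$sQ_m\rho_{v,t}\le1+\frac dm\,w_{v,st}.$$
Thus $Q_m\rho_v(x)>2/s$ forces $w_{v,s\eta(v)}(x)>m/d$. Using (10) with $s=m^{1/4}$,
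$$\sum_v\mathbb E\big[(Q_m\rho_v(x))^2\big]\le\frac4s+\frac{\delta ds^3}{m}\le5m^{-1/4}.$$
So Lemma 5 applies with $\alpha=1/4$ and $M=16q+27$.

For Theorem 1(a), take $q=1$ and $M=43$. Condition (8) can be arranged when $\kappa<86^{-3}\delta$, which holds for a suitable $c_*$. The conclusion follows from (9).

For Theorem 2(a) we have $\kappa=0$, so we may take $q=(p-1)/2$. Lemma 4 and (4) give
$$\mathbb EW(x)\le\mathbb E\eta^3,\qquad\sum_v\mathbb Ew_v(x)^q\le\mathbb E\eta^{2q+1}=\mathbb E\eta^p.$$
Rosenthal's inequality for independent nonnegative summands states that
$$\mathbb EW(x)^q\le C_q\Big((\mathbb EW(x))^q+\sum_v\mathbb Ew_v(x)^q\Big).$$
Now apply (9). ∎

### 4.4 Proof of Theorem 2(b) and (c)

Apply $Q_m$ to $s\mathbf 1_v=\rho_{v,s}-\Delta w_{v,s}$ with $s=\sqrt m$. By (4) and (6), $Q_m(x,v)\le(d+1)/\sqrt m$. Consequently, for $0<\theta\le1$,
$$Q_m\rho_{v,t}\le\min\big(1,\ Ct^\theta m^{-\theta/2}\big).\tag{12}$$
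When $p>1$ we take $\theta=\min(1,p-1)$.

**Part (c).** For $t\ge1$, $\rho_{0,t}$ is supported in a ball of radius $Ct^{1/D}$. This is [LP09, Theorem 1.3] for $D\ge2$, and follows from §2 for $D=1$. Summation by parts gives
$$2D\sum_yw_{0,t}(y)=\sum_y\|y\|_2^2\,\rho_{0,t}(y)\le Ct^{1+2/D}.$$
By translation invariance, $\mathbb EW(0)<\infty$ and $\sum_v\rho_{v,t}(x)=t$. Hence $\mathbb ER(x)\le1$, and (12) gives
$$\sum_v\mathbb E\big[(Q_m\rho_v(x))^2\big]\le Cm^{-\theta/2}\,\mathbb E\eta^{1+\theta}.$$
Lemma 5 and (9) complete the proof.

**Part (b).** By part (a), we may assume $p<3$. Write $|x|=\operatorname{dist}(o,x)$. For $r$ a power of $2$, let
$$\Lambda_r=\{r\le|x|<2r\},\qquad\Lambda_r^*=\{r/4\le|x|<4r\}.$$
We will find $M_1=M_1(p,C_0)$ such that almost surely, for all large $r$, there is a finite $f_r\ge0$ with
$$\eta\mathbf 1_{\Lambda_r}+\Delta f_r\le M_1\mathbf 1_{\Lambda_r^*}+1/r,\qquad f_r\le1/r\ \text{ off }\Lambda_r^*.\tag{13}$$

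This suffices. Each vertex lies in at most four sets $\Lambda_r^*$, so $f=\sum_{r\ge r_0}f_r$ is finite. With $M=4M_1+3$,
$$\eta-M+\Delta f\le\eta\mathbf 1_{B(o,r_0)}-1.$$
The right side has finite odometer, so (1) gives stabilization.

*Case $p=1$.* By the strong law, $\sum_{\Lambda_r}\eta\le4C_0r$ for all large $r$. Take $M_1=8C_0$ and $f_r=M_1u[\eta\mathbf 1_{\Lambda_r}/M_1-1]$. The finite-mass facts in §2 give (13).

*Case $1<p<3$.* Since $\sum_r|\Lambda_r|\,\mathbb P(\eta>r/2)<\infty$, Borel–Cantelli allows us to replace $\eta$ on $\Lambda_r$ by $\eta_r=\eta\mathbf 1\{\eta\le r/2\}$. Let $m=\lceil r^{(5-p)/2}\rceil$ and
$$R_r=\sum_{v\in\Lambda_r}\rho_{v,\eta_r(v)},\qquad f_r=\sum_{v\in\Lambda_r}w_{v,\eta_r(v)}+\frac1{dm}\sum_{j<m}\sum_{i<j}P^iR_r.$$
Then $\eta_r\mathbf 1_{\Lambda_r}+\Delta f_r=Q_mR_r$.

All these point sources are supported in $\{r/2\le|x|\le5r/2\}$, and $\sum R_r\le Cr^{p+1}$. The Carne–Varopoulos bound [LyP, §13.2] states that
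$$P^j(x,y)\le2e^{-\operatorname{dist}(x,y)^2/(2j)}.$$
Since $(5-p)/2<2$, both $f_r$ and $Q_mR_r$ are at most $1/r$ off $\Lambda_r^*$ for large $r$.

Now fix $x\in\Lambda_r^*$ and put $z_v=Q_m\rho_{v,\eta_r(v)}(x)$. By (6) and Lemma 4,
$$\sum_vQ_m\rho_{v,t}(x)\le t+dt^3/m.$$
Also $\mathbb E\eta_r^3/m=O(r^{-(p-1)/2})$. Together with (12), this gives $\sum\mathbb Ez_v\le2$ and $\sum\mathbb Ez_v^2\le Cr^{-\theta/2}$ for large $r$.

Take $M_1=2+2(p+1)/\theta$. By (7), $\mathbb P(Q_mR_r(x)>M_1)=O(r^{-p-1})$. A union bound over $\Lambda_r^*$ and Borel–Cantelli give (13). ∎

## 5. Explosion: proof of Theorem 1(b)

By homogeneity, assume $\mathbb E\xi=-1$. Fix a finite $\kappa'$ with $C_*/(d\log d)<\kappa'<\kappa$. In this section, $c$ and $C$ denote absolute positive constants.

We need a weighted weak law. If $0\le h\le C$ and $\sum h\le S$, then, uniformly in $h$,
$$\mathbb E\Big|\sum h\,(\xi+1)\Big|=o(S)\qquad(S\to\infty).\tag{14}$$
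Indeed, truncation at height $T$ bounds the left side by $T\sqrt{CS}+2S\,\mathbb E[|\xi|;|\xi|>T]$.

We first adapt the tree of pipes from [BPS, §8] to obtain an odometer whose tail is at least of order $1/s$. We then average independent copies, as in the St Petersburg game.

**Proposition 6.** There is a transient tree $\mathcal T$ with degrees at most $3$, with root $x_0$ of degree $2$, and with Green function satisfying $g(x_0,x_0)\le C$, such that its odometer $Z=u(x_0)$ satisfies
$$\mathbb P(Z\ge2^i)\ge c\kappa'2^{-i}\qquad\text{for all large }i.$$

*Proof.* **The tree.** Let $K$ be an absolute constant, fixed below, and set $n_0=0$. Inductively choose $t_i$ with $\mathbb P(\xi>t_i)\ge\kappa't_i^{-3}$. Put $\ell_i=\lfloor t_i/K\rfloor$, and define the integer $n_i$ by
$$2^i\le\ell_i^22^{-n_i}<2^{i+1}.$$
Taking $t_i$ large ensures that $2\le\ell_i\le2^{3(n_i-n_{i-1})/4}$. Set $\lambda_0=L_0=1$ and, for $n_{i-1}<j\le n_i$,
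$$\lambda_j=\max\big(1,\ \ell_i2^{-3(n_i-j)/4}\big),\qquad L_j=\lceil\lambda_j\rceil.$$

In the rooted binary tree, replace each edge between generations $j-1$ and $j$ by a path of $L_j$ edges, called a level-$j$ *pipe*. The result is $\mathcal T$. We count the lower endpoint of a pipe, but not the upper one, among its vertices.

Since $\lambda_{j+1}\le2^{3/4}\lambda_j$ for all $j$,
$$L_{j+k}\le2^{1+3k/4}L_j\qquad(j,k\ge0).\tag{15}$$
Put $a_j=L_j^22^{-j}$. For $n_{i-1}<j\le n_i$ we have $a_j\le\max(2^{2-j},\,2^{i+3-(n_i-j)/2})$. Therefore
$$\max_{j\le n_i}a_j\le2^{i+3},\qquad\sum_{j\le n_i}a_j^\theta\le C2^{i\theta}\quad\text{for }\theta\in\{\tfrac1{12},\tfrac12\}.\tag{16}$$

Let $\mathcal R_j=\sum_{l>j}L_l2^{-l}$. By (15),
$$\mathcal R_0\le C,\qquad\mathcal R_{j-1}\le CL_j2^{-j},\qquad\mathcal R_{j+k}\le2^{1-k/4}\mathcal R_j.$$
By spherical symmetry, $g(x_0,\cdot)$ equals $\mathcal R_j$ on generation $j$ and is linear along pipes. This has two consequences:

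- The sum of $g(x_0,\cdot)$ over a level-$j$ pipe is at most $Ca_j$.
- Simple random walk from a vertex of generation $j+k$ hits its generation-$j$ ancestor with probability $\mathcal R_{j+k}/\mathcal R_j\le2^{1-k/4}$.

**Test sets.** Fix $i$ and put $n=n_i$. Let $V_i$ consist of the vertices of level-$n$ pipes at distance at least $\ell_i/2$ from the lower endpoint. Then
$$|V_i|\ge2^n\ell_i/3,\qquad g(x_0,v)\ge2^{-n}\ell_i/2\quad(v\in V_i).$$

For $v\in V_i$, let $x_0,\dots,x_n$ be the branch vertices from the root to the lower endpoint of its pipe. For an absolute integer $k_*\ge1$, put
$$k_j=k_*+\Big\lceil\tfrac13\log_2(2^{i+3}/a_j)\Big\rceil\qquad(0\le j\le n).$$
By (16), we can fix $k_*$ so that $\sum_j2^{1-k_j/4}\le1/2$.

For $y\in\mathcal T$, let $j(y)$ be the largest $j$ such that $x_j$ lies on the path from $x_0$ to $y$. Let $F_v$ be the finite set of vertices $y$ that are strictly closer to the root than generation $j(y)+k_{j(y)}$. It contains the path from $x_0$ to $x_n$. By (15) and (16),
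$$\sum_{y\in F_v}g(x_0,y)\le C+C\sum_{j\le n}\sum_{l=1}^{k_j}2^la_{j+l}\le C\sum_{j\le n}2^{3k_j/2}a_j\le C_12^i,$$
where $C_1$ is absolute and does not depend on $K$.

Every outer boundary vertex $z$ of $F_v$ belongs to generation $j+k_j$, where $j=j(z)$. The paths from $z$ to $x_0$ and to $v$ both pass through $x_j$, so $g(z,v)\le2^{1-k_j/4}g(x_j,v)$. Apply the strong Markov property at the exit from $F_v$, and use $\mathbb P_{x_0}(\text{hit }x_j)\,g(x_j,v)\le g(x_0,v)$. This gives
$$g(x_0,v)-g_{F_v}(x_0,v)\le\sum_{j\le n}\mathbb P_{x_0}(\text{hit }x_j)\,2^{1-k_j/4}g(x_j,v)\le\tfrac12g(x_0,v).$$
Thus $h_v=g_{F_v}(x_0,\cdot)$ satisfies
$$0\le h_v\le C,\qquad\sum h_v\le C_12^i,\qquad t_ih_v(v)\ge K2^i/4.$$
Fix $K=4(2C_1+1)$.

**The tail bound.** Consider the events
$$E_v=\{\xi(v)>t_i\}\cap\Big\{\sum_{y\ne v}h_v(y)\xi(y)\ge-2C_12^i\Big\},\qquad v\in V_i.$$
On $E_v$, (3) gives $Z\ge2^i$. The two events defining $E_v$ are independent. By (14), the second has probability at least $1/2$ for large $i$.

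Put $\nu=|V_i|\,\mathbb P(\xi>t_i)$. Then
$$\nu\ge\frac{2^n\ell_i}{3}\cdot\frac{\kappa'}{(2K\ell_i)^3}\ge c\kappa'2^{-i}.$$
The number of events $E_v$ that occur has mean at least $\nu/2$ and second moment at most $\nu+\nu^2$. It is therefore positive with probability at least $\nu/(4+4\nu)$. This proves the proposition. ∎

**Averaging.** Put $b=d-1$. Let $H_m$ be the complete $b$-ary tree of depth $m$, with root $o$ and with a copy of $\mathcal T$ rooted at each leaf $x$. Suppose that $H_m$ is joined to the rest of a graph by a single edge at $o$, and that the sandpile on this graph stabilizes with odometer $u$.

Let $Z_x$ be the root odometer of the copy at $x$, computed in that copy alone. The $Z_x$ are independent copies of $Z$. Any killed Green function $h=g_F(x,\cdot)$ of that copy satisfies $-\Delta h\le(1+\mathcal R_0)\mathbf 1_x$ in the whole graph. Hence (2) and (3) give $u(x)\ge cZ_x$.

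Now define $h(y)=\sum_{l=k+1}^mb^{-l}$ at depth $k$ of the $b$-ary tree, and $h=0$ elsewhere. Then
$$0\le h\le1,\qquad\sum h\le\frac m{b-1},\qquad-\Delta h\le2\cdot\mathbf 1_o-b^{-m}\sum_x\mathbf 1_x.$$
By (2),
$$2u(o)\ge Y_m:=\sum h\,\xi+c\,b^{-m}\sum_xZ_x.$$

By Proposition 6, the average $b^{-m}\sum_x(Z_x\wedge b^m)$ has mean at least $c\kappa'm\log b$ for large $m$. Its variance is at most its mean. Chebyshev's inequality and (14) show that, with probability tending to one,
$$Y_m\ge\Big(c\kappa'\log b-\frac2{b-1}\Big)m.$$
If $C_*$ is a sufficiently large absolute constant, the coefficient is positive. So $Y_m\to\infty$ in probability.

**A single exploding tree.** Choose $m_k$ with $\mathbb P(Y_{m_k}<4^k)\le2^{-k}$. Take a ray $y_1,y_2,\dots$, and join $y_k$ by an edge to the root $o_k$ of a copy of $H_{m_k}$. The resulting tree has degrees at most $d$.

On the event of stabilization, every neighbour $z$ of $y_j$ satisfies $u(z)\le3u(y_j)+|\xi(y_j)|$. Therefore, almost surely on this event,
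$$\sup_k3^{-k}u(o_k)\le u(y_1)+\sum_j3^{-j}|\xi(y_j)|<\infty.$$
But Borel–Cantelli gives $2u(o_k)\ge4^k$ for all large $k$. So stabilization has probability zero. ∎

## 6. The critical case: proof of Theorem 3

### (a) Vertex-transitive graphs

For recurrent graphs, [LMPU] resample one mass. We resample a large finite set.

Suppose that the sandpile stabilizes with positive probability, and hence almost surely. Conservation of density [LMPU, Proposition 3.1] says that the final masses have mean $\mu=1$. Since they are at most $1$, we have $\xi+\Delta u[\xi]=0$ almost surely.

Choose $\varepsilon>0$ with $\mathbb P(\xi\le-\varepsilon)>0$, and fix a finite set $F\ni o$. Obtain $\xi'$ by resampling $\xi$ on $F$. Then also $\xi'+\Delta u[\xi']=0$ almost surely.

For almost every $\xi$, the event $\{\xi'\le\xi\wedge(-\varepsilon)\text{ on }F\}$ has positive conditional probability. On this event, $f=u[\xi]-u[\xi']$ is nonnegative and satisfies $\xi-\xi'+\Delta f=0$. The least action principle and (3) give
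$$u[\xi](o)\ge f(o)\ge\sum_yg_F(o,y)(\xi-\xi')(y)\ge\varepsilon\sum_yg_F(o,y)\mathbf 1\{\xi(y)\ge0\}.$$
The two ends of this inequality depend only on $\xi$, so the inequality between them holds almost surely.

Put $\pi=\mathbb P(\xi\ge0)>0$ and $\Sigma_F=\sum_yg_F(o,y)$. The last sum lies in $[0,\Sigma_F]$ and has mean $\pi\Sigma_F$. Hence
$$\mathbb P\big(u(o)\ge\varepsilon\pi\Sigma_F/2\big)\ge\pi/2.$$
For $F=B(o,r)$ we have $\Sigma_F\ge r/d$. Letting $r\to\infty$ contradicts $u(o)<\infty$. ∎

### (b) A one-sided second moment

**Claim.** Let $Z_i$ be i.i.d., centred, nonconstant and bounded above by $b$. There is $c>0$ such that $\mathbb P(\sum a_iZ_i\ge0)\ge c$ for every finite family of weights $a_i\ge0$.

To prove this, let $\psi(\lambda)=\log\mathbb Ee^{\lambda Z_1}$. We have $\psi(2\lambda)\le C\psi(\lambda)$ for all $\lambda\ge0$:

- For $\lambda\le1/b$, use $e^{2x}-1-2x\le C(e^x-1-x)$ for $x\le1$, together with $\log(1+Cy)\le C\log(1+y)$.
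- For $\lambda\ge1/b$, convexity gives $\psi(2\lambda)\le2\lambda b\le2\psi(\lambda)/\psi(1/b)$.

Let $S=\sum a_iZ_i$ with weights not all zero, and choose $\lambda>0$ with $\mathbb Ee^{\lambda S}=2$. Then $\mathbb Ee^{2\lambda S}\le2^C$, so
$$1\le\mathbb E[e^{\lambda S};S>0]\le2^{C/2}\,\mathbb P(S>0)^{1/2}.$$
This proves the claim.

Now choose $b$ with $\mathbb P(0<\xi\le b)>0$, and then $T>0$ such that
$$\theta=\frac{\mathbb E[-\xi;\,\xi<-T]}{\mathbb E[\xi;\,0<\xi\le b]}<1.$$
If $\theta=0$, the variance is finite and (C) applies. Otherwise, mark every vertex with $\xi<-T$, and independently mark each vertex with $0<\xi\le b$ with probability $\theta$.

The field $Y=\xi\mathbf 1_{\text{unmarked}}$ is i.i.d. and centred, with finite positive variance. By (C), $u[Y](o)=\infty$ almost surely. Given $A$, use (3) to choose a finite set $F$, depending only on $Y$, with $\sum_yg_F(o,y)Y(y)\ge A$.

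Conditionally on $Y$ and the marks, the values of $\xi$ at marked vertices are i.i.d. with a fixed law that is centred, nonconstant and bounded above by $b$. The claim and (3) give $\mathbb P(u[\xi](o)\ge A)\ge c$. Let $A\to\infty$ and apply the zero–one law. ∎

### (c) A critical sandpile that stabilizes

We use a lacunary law, in the spirit of Feller's unfavourable fair games [F]. For $k\ge2$, put
$$t_k=2^{5k^3},\qquad p_k=2^{5k^2}t_k^{-2},\qquad\mu_k=p_kt_k.$$
Let $\sigma=t_k$ with probability $p_k$. With the remaining probability, let
$$\sigma=\frac{1-\sum\mu_k}{1-\sum p_k}\in(0,1).$$
Then $\mathbb E\sigma=1$, and $\mathbb E\sigma^p<\infty$ for all $p<2$.

Let $B_k$ be a cube in $\mathbb Z^5$ with side $r_k=2^{2k^3-k^2-k}$, volume $N_k=r_k^5$, and lowest and highest corners $a_k$ and $b_k$. Position the cubes so that $a_{k+1}=b_k+e_1$. The graph consists of the cubes $B_k$ and the edges $b_ka_{k+1}$ for $k\ge k_0$, where $k_0$ is chosen below.

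**Each cube has spare capacity.** Let $\bar\sigma_k$ be the average mass in $B_k$. Some mass in $B_k$ is at least $t_k$ with probability at most $N_kp_k=2^{-5k}$. The variable $\sigma\mathbf 1\{\sigma<t_k\}$ has mean at most $1-\mu_k$ and second moment at most $2^{1+5(k-1)^2}$. Since $N_k\mu_k^2=2^{5k^2-5k}$, Chebyshev's inequality gives
$$\mathbb P(\bar\sigma_k>1-\mu_k/2)\le C2^{-5k}.\tag{17}$$
Set $J_k=N_k\mu_k/2=2^{5k^3-5k-1}$.

**Levelling a cube.** Let $\Delta_k$ be the Laplacian of the finite graph $B_k$, and let $H_s=e^{s\Delta_k}$. Define
$$\Theta_k=r_k^2(1+\log N_k),\qquad\Gamma_k(x,y)=\frac{\Theta_k}{N_k}+\int_0^\infty\Big(H_s(x,y)-\frac1{N_k}\Big)ds.$$
The rows of $\Gamma_k$ sum to $\Theta_k$, and $-\Delta_k\Gamma_k\varphi=\varphi-\bar\varphi$, where $\bar\varphi$ is the average of $\varphi$ over $B_k$. We need two further properties.

First, the spectral gap of $B_k$ is at least $r_k^{-2}$. Hence $H_s(x,y)-1/N_k\ge-\min(1/N_k,e^{-s/r_k^2})$, and integration gives $\Gamma_k\ge0$.

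Second, the heat kernel of a path started at one endpoint is nonincreasing along the path. Indeed, its successive decrements solve the Dirichlet heat equation with nonnegative initial data. So its value at the far endpoint is at most $1/r_k$. Since $H_s$ is a product of five such kernels, $H_s(a_k,b_k)\le1/N_k$. Thus $\Gamma_k(a_k,b_k)\le\Theta_k/N_k$.

Define $\phi_k=\Gamma_k(\sigma+J_k\mathbf 1_{b_k})\ge0$ on $B_k$. Then
$$\sigma+J_k\mathbf 1_{b_k}+\Delta_k\phi_k=\bar\sigma_k+\mu_k/2,\qquad\mathbb E\phi_k(a_k)\le2\Theta_k.\tag{18}$$
Since $\Theta_{k+1}=2^{4k^3+O(k^2)}$, Markov's inequality gives
$$\mathbb P\big(\phi_{k+1}(a_{k+1})>J_k\big)\le2^{-k^3+O(k^2)}.\tag{19}$$

**Gluing.** By (17) and (19), we can fix $k_0$ so that, with positive probability,
$$\bar\sigma_k\le1-\mu_k/2\quad\text{and}\quad\phi_{k+1}(a_{k+1})\le J_k\qquad\text{for all }k\ge k_0.$$
On this event, set $f=\phi_k+c_k$ on $B_k$, where
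$$c_{k_0}=0,\qquad c_{k+1}=f(b_k)+J_k-\phi_{k+1}(a_{k+1}).$$
By induction $c_k\ge0$, so $f\ge0$.

We have $f(a_{k+1})-f(b_k)=J_k$. The connecting edge therefore contributes $J_k$ to $\Delta f(b_k)$ and $-J_k$ to $\Delta f(a_{k+1})$. By (18), $\sigma+\Delta f\le1$ everywhere. The sandpile thus stabilizes with positive probability, and hence almost surely by the zero–one law. ∎
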